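\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Qco}{\mathfrak{Qco}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lo}{\mathcal{L}^{\perp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title[Model structures generated by line bundles]{Locally projective monoidal model structures generated by line bundles}
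\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the projective line, the locally projective monoidal model structure of Enochs, Estrada and Garc\'{\i}a-Rozas is built from line bundles alone. We determine all quasi-compact semi-separated schemes on which this happens: they are the bases of torsors, under a group of triangular matrices, with affine total space. We also describe the fibrations. On a projective scheme whose structure sheaf is a tensor product of $1$-ample line bundles we prove more: every locally projective sheaf of constant infinite rank is a transfinite extension of line bundles. Each of these two conclusions holds on an integral projective surface if and only if its Picard number is at least two, and on an abelian variety if and only if its simple factors have real multiplication. On the flag variety of $\mathrm{SL}_3$ the first always holds, while the second holds exactly in positive characteristic.
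\end{abstract}
\maketitle

\section{Introduction}

The projective model structure on complexes of modules over a commutative ring has two useful features. It is compatible with the tensor product, and its cofibrant objects are assembled from free modules of rank one. The category $\Qco(X)$ of quasi-coherent sheaves on a scheme rarely has enough projectives. Gillespie's flat model structure \cite{Gil} retains the first feature when $X$ is quasi-compact and semi-separated, but its building blocks are far more complicated.

For the projective line over a field, Enochs, Estrada and Garc\'{\i}a-Rozas obtained both features. They proved that every locally projective sheaf on $\PP^1$ is a direct transfinite extension of line bundles \cite[Corollary 4.7]{EEG}. From this they constructed a monoidal model structure on $\Ch(\Qco(\PP^1))$ whose cofibrant objects, the dg-locally projective complexes, are the direct summands of direct transfinite extensions of shifted line bundles \cite[Lemma 5.5, Theorems 6.1 and 6.2]{EEG}.

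Estrada, Guil Asensio, Prest and Trlifaj later constructed the locally projective monoidal model structure on semi-separated schemes with enough locally projective sheaves \cite[Corollary 1.2]{EGPT}. In place of line bundles they use all locally projective sheaves below a suitable infinite cardinal. They observe that the proof in \cite{EEG} rests on Grothendieck's splitting theorem, which is special to $\PP^1$. Bak \cite{Bak} studied the cotorsion pair determined by the vector bundles of finite rank, and quotes $\PP^1$ as the case in which its left half is known to contain every locally projective sheaf.

Our aim is to find the exact range of the theorem of \cite{EEG} in its original form, with line bundles as building blocks. Call $X$ \emph{triangular} if some torsor over $X$, under a group of invertible upper triangular matrices, has affine total space. We prove that a quasi-compact semi-separated scheme has a locally projective model structure built from line bundles if and only if it is triangular (Theorem \ref{main}). The structure is then monoidal and finitely generated, and its fibrations are the epimorphisms whose kernel $K$ satisfies $H^1(X,L\otimes K^j)=0$ for all $j$ and all line bundles $L$. The criterion is in the spirit of the theorem of Totaro and Gross \cite{Tot1,Gro}, which describes the resolution property by $\mathrm{GL}_r$-torsors with quasi-affine total space.

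We then ask when direct summands can be dispensed with, as on $\PP^1$. Suppose that $X$ is projective over a field and that $\cO_X$ is a tensor product of $1$-ample line bundles. We prove that every locally projective sheaf of constant infinite rank is then a direct transfinite extension of line bundles (Theorem \ref{oneample}). This applies to all projective curves, to all integral projective surfaces of Picard number at least two, and to a birational modification of any projective variety. For surfaces and abelian varieties the hypothesis is necessary, even for the weaker statement about the model structure. In general the two statements are different: the flag variety of $\mathrm{SL}_3$ separates them in characteristic zero, though not in positive characteristic.

What replaces Grothendieck's theorem is a supply of vector bundles that are arbitrarily positive, have bounded rank, and carry a full flag beginning with $\cO_X$. We construct one positive bundle by universal extensions, reduce it modulo a prime, pull it back by Frobenius, and lift the result. The use of regularity to control Frobenius pullbacks follows Arapura \cite{Ara} and Totaro \cite{Tot2}.

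Section \ref{prel} fixes notation. Section \ref{pair} treats the cotorsion pair determined by the line bundles, and Section \ref{proj} the sheaves of infinite rank on projective schemes. We pass to complexes in Section \ref{cplx} and obtain the model structure in Section \ref{model}. Section \ref{appl} works out the answer for surfaces, abelian varieties, toric varieties and flag varieties.

\section{Preliminaries}\label{prel}

Throughout, $X$ is a quasi-compact semi-separated scheme and $\cO=\cO_X$. A sheaf is a quasi-coherent sheaf, and a vector bundle is a locally free sheaf of finite rank. We write $H^i(M)$ for $H^i(X,M)$ and $M(x)$ for the fibre of $M$ at a point $x$. The scheme has the \emph{resolution property} if the vector bundles generate $\Qco(X)$. Let $\cL$ be the class of line bundles. Let $\cP$ be the class of \emph{locally projective} sheaves, that is, those whose sections on every affine open set form a projective module. By Raynaud and Gruson \cite[II.3.1.4]{RG}, this can be checked on one affine cover.

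\begin{defn}
An object $F$ of a Grothendieck category is a \emph{direct transfinite extension} of objects of a class $\mathcal S$ if it is the union of a well-ordered chain of subobjects $F_\alpha$, continuous at limit ordinals, with $F_0=0$ and $F_{\alpha+1}/F_\alpha\in\mathcal S$. A direct transfinite extension of line bundles is called \emph{$\cL$-filtered}.
\end{defn}

An $\cL$-filtered sheaf is locally projective, since its filtration splits on affine open sets.

\begin{defn}
We write $\mathcal S^\perp$ and ${}^\perp\mathcal S$ for the right and left orthogonal classes of $\mathcal S$ with respect to $\Ext^1$. A pair $(\mathcal F,\mathcal C)$ with $\mathcal F^\perp=\mathcal C$ and $\mathcal F={}^\perp\mathcal C$ is a \emph{cotorsion pair}. It is \emph{complete} if every $M$ fits in exact sequences $0\to M\to C\to F\to0$ and $0\to C'\to F'\to M\to0$ with $F,F'\in\mathcal F$ and $C,C'\in\mathcal C$.
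\end{defn}

Eklof's lemma states that ${}^\perp\mathcal S$ is closed under direct transfinite extensions; see \cite[Lemma 1]{ET} and \cite[Section 3]{EGPT}.

If $E\in\cP$, the terms of the alternating \v Cech resolution of a sheaf $C$, for a finite affine cover, are acyclic for $\Hom(E,-)$. Hence $\Ext^i(E,C)=0$ once $i$ reaches the number of open sets in the cover. For a vector bundle $V$ we get $\Ext^i(V,C)=H^i(V^\vee\otimes C)$, which commutes with direct limits in $C$.

\begin{defn}
A vector bundle $W$ is \emph{flagged} if it has a finite filtration $0=W_0\subset W_1\subset\dots\subset W_r=W$ whose factors are line bundles. We say that it \emph{begins with} $W_1$. A \emph{subbundle} of $E\in\cP$ is a vector bundle $V\subseteq E$ that is a direct summand on every affine open set.
\end{defn}

Flagged bundles are closed under extensions, duals and tensor products. A morphism from a vector bundle $V$ to $E\in\cP$ identifies $V$ with a subbundle if and only if it is injective on all fibres. Indeed, on an affine open set we may replace $E$ by a free module containing it as a summand, and then by a free summand of finite rank containing the image of $V$.

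The next lemma is a form of Hill's lemma; compare \cite{Sto,Bak}.

\begin{lem}\label{finite}
An $\cL$-filtered sheaf is the directed union of its flagged subbundles. In particular, each subsheaf of finite type lies in one of them.
\end{lem}
\begin{proof}
The two assertions are equivalent. We prove them for the terms $F_\alpha$ of the filtration by induction. At a limit ordinal, a subsheaf of finite type lies in an earlier term, and this term is a direct summand on affine open sets. At a successor, put $L=F_{\alpha+1}/F_\alpha$. The class of $F_{\alpha+1}$ in $\Ext^1(L,F_\alpha)$ comes from $\Ext^1(L,V_0)$ for a flagged subbundle $V_0\subseteq F_\alpha$. Pushing out to a flagged subbundle $V\supseteq V_0$ of $F_\alpha$ gives a flagged bundle $V^+\subseteq F_{\alpha+1}$ with $F_{\alpha+1}/V^+\cong F_\alpha/V$. These $V^+$ are subbundles, and their directed union is $F_{\alpha+1}$.
\end{proof}

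\begin{lem}[cf.\ \cite{ET}]\label{univ}
Every sheaf $M$ embeds in some $C\in\Lo$ with $C/M$ $\cL$-filtered.
\end{lem}
\begin{proof}
Put $M_0=M$. Let $M_{i+1}$ be the universal extension of a direct sum of line bundles by $M_i$, with one summand for each element of each group $\Ext^1(L,M_i)$. The maps $\Ext^1(L,M_i)\to\Ext^1(L,M_{i+1})$ vanish, so $C=\bigcup_iM_i$ has the required properties.
\end{proof}

\section{The cotorsion pair of line bundles in $\Qco(X)$}\label{pair}

Let $B_r$ be the group scheme over $\Z$ of invertible upper triangular matrices of size $r$. The $B_r$-torsors over $X$ are the schemes of frames adapted to a full flag in a vector bundle of rank $r$.

\begin{defn}
The scheme $X$ is \emph{triangular} if, for some $r$, there is a $B_r$-torsor $Y\to X$ with $Y$ affine.
\end{defn}

If $X$ is triangular and $X'\to X$ is an affine morphism, then $X'$ is triangular, by pullback.

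Given a locally split monomorphism $s\colon\cO\to T$, put $Y_T=\Spec_X(\Sym T/(s-1))$. This is the scheme of retractions of $s$, as in Jouanolou's device \cite{Jou}.

\begin{lem}\label{retr}
Let $W^1,\dots,W^t$ be flagged bundles beginning with $\cO$. If $Y_{W^1}\times_X\dots\times_XY_{W^t}$ is affine, then $X$ is triangular.
\end{lem}
\begin{proof}
Give $\bigoplus_iW^i$ the concatenated flag, and let $Y$ be its torsor of adapted frames. Such a frame induces an adapted frame of each subquotient $W^i$. The vectors of this frame after the first span a complement to $\cO\subseteq W^i$, and so define a retraction. We obtain a morphism from $Y$ to the fibre product. It is affine, because both schemes are affine over $X$.
\end{proof}

\begin{prop}\label{cot}
Let $X$ be triangular.
\begin{enumerate}
\item The flagged bundles generate $\Qco(X)$.
\item $\Ext^i(E,C)=0$ for all $E\in\cP$, $C\in\Lo$ and $i>0$.
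\item $(\cP,\Lo)$ is a complete cotorsion pair, and $\cP$ consists of the direct summands of $\cL$-filtered sheaves.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\pi\colon Y\to X$ be a $B_r$-torsor with $Y$ affine. The sheaf $A=\pi_*\cO_Y$ is associated with the representation of $B_r$ on its coordinate ring by left translation. Write a matrix as $ut$, with $u$ unipotent and $t$ diagonal. The coordinate ring has a basis of monomials in the $u_{ij}$ and $t_i^{\pm1}$. Give $u_{ij}$ weight $j-i$ and $t_i$ weight zero. Diagonal matrices act on each monomial by a character, and unipotent matrices change it by monomials of smaller weight. Well-ordering the monomials by increasing weight, starting with $1$, shows that $\cO\subseteq A$ and that $A/\cO$ is $\cL$-filtered.

By Lemma \ref{finite}, $A$ is a directed union of subbundles $W\supseteq\cO$ with $W/\cO$ flagged. Also $H^i(A\otimes M)=H^i(Y,\pi^*M)=0$ for all $M$ and $i>0$.

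(1) Let $M'\subseteq M$ be the sum of the images of all morphisms from flagged bundles. A section of $A\otimes M$ comes from some $W\otimes M$, that is, from a morphism $W^\vee\to M$. So it is a section of $A\otimes M'$. Since $Y$ is affine, $\pi^*M'=\pi^*M$. Faithful flatness gives $M'=M$.

(2) We first show by induction that $H^i(L\otimes C)=0$ for all $L\in\cL$ and $i\ge1$. The case $i=1$ is the hypothesis. A class in $H^{i+1}(L\otimes C)$ dies in $H^{i+1}(W\otimes L\otimes C)$ for some $W$. It therefore comes from $H^i((W/\cO)\otimes L\otimes C)$, which is zero by induction.

Thus the cosyzygies of $C$ in an injective resolution belong to $\Lo$. By Eklof's lemma, $\Ext^i(F,C)=0$ for all $i>0$ and all $\cL$-filtered $F$. If $E\in\cP$, then $\pi^*E$ is a projective module on the affine scheme $Y$. Hence $A\otimes E$ is a summand of a direct sum of copies of $A$, and $\Ext^i(A\otimes E,C)=0$ for $i>0$. The sequence
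$$0\to E\to A\otimes E\to(A/\cO)\otimes E\to0$$
has its last term in $\cP$. Iterating gives $\Ext^i(E,C)\cong\Ext^{i+j}((A/\cO)^{\otimes j}\otimes E,C)$, which vanishes for large $j$.

(3) We use Salce's argument \cite{Sal}. By (1), any $M$ is a quotient $F/K$ with $F$ a direct sum of flagged bundles. Embed $K$ in $C\in\Lo$ by Lemma \ref{univ} and push out. This gives $0\to C\to F'\to M\to0$ with $F'$ $\cL$-filtered. The sequence splits if $M\in{}^\perp(\Lo)$, and then $M\in\cP$. Together with (2) and Lemma \ref{univ}, this proves (3).
\end{proof}

\begin{thm}\label{char}
The following conditions are equivalent.
\begin{enumerate}
\item $X$ is triangular.
\item $X$ has the resolution property, and every locally projective sheaf is a direct summand of an $\cL$-filtered sheaf.
\item $X$ has the resolution property, and every vector bundle is a direct summand of a flagged bundle.
\end{enumerate}
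\end{thm}
\begin{proof}
Proposition \ref{cot} gives (1)$\Rightarrow$(2), and Lemma \ref{finite} gives (2)$\Rightarrow$(3).

Assume (3). Choose $\cO\subseteq T$ with $T\in\Lo$ and $T/\cO$ $\cL$-filtered. Then $\Ext^1(V,T)=0$ for every vector bundle $V$. Any class in $\Ext^{i+1}(V,T)$ is killed by some epimorphism onto $V$. By the resolution property its source may be taken to be a vector bundle. The class then comes from $\Ext^i(V',T)$, where the kernel $V'$ is a vector bundle. By induction, $H^i(V\otimes T)=0$ for all $V$ and $i>0$. Now resolve an arbitrary sheaf $M$ by direct sums of vector bundles. Since $T$ is flat and $X$ has finite cohomological dimension, $H^i(M\otimes T)=0$ for $i>0$.

If $M$ is a quasi-coherent module over $\Sym T/(s-1)$, the composite $M\to T\otimes M\to M$ is the identity. So $H^1(M)=0$, and $Y_T$ is affine by Serre's criterion. By Lemma \ref{finite}, $T$ is a directed union of flagged bundles $W$ beginning with $\cO$. Thus $Y_T=\varprojlim Y_W$, with affine transition maps. When such a limit of quasi-compact quasi-separated schemes is affine, so is one of its terms \cite[Proposition C.6]{TT}. Lemma \ref{retr} now gives (1).
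\end{proof}

\section{Locally projective quasi-coherent sheaves on projective schemes}\label{proj}

In this section $X\subseteq\PP^n_k$ is a projective scheme of dimension $d$ over a field. We write $x_0,\dots,x_n$ for the coordinates and $X_i$ for the affine open set $x_i\neq0$. By Bass \cite[Corollary 4.5]{Bas}, a projective module that is not finitely generated over a connected commutative noetherian ring is free. So a locally projective sheaf on $X$ has a locally constant rank. If this rank is a constant infinite cardinal, the sheaf is free on each $X_i$.

\begin{defn}
We say that $X$ has the \emph{filtration property} if every locally projective sheaf of constant infinite rank is a direct transfinite extension of line bundles.
\end{defn}

The filtration property implies that $X$ is triangular: apply it to $V\oplus\cO^{(\mathbb N)}$ for each vector bundle $V$, and use Lemma \ref{finite} and Theorem \ref{char}.

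\subsection{Removing the direct summand}

Consider the following condition.
\begin{itemize}
\item[$(*)$] There is an $N$ such that, for infinitely many $m>0$, some quotient of $\cO(m)^N$ is a flagged bundle beginning with $\cO$.
\end{itemize}

\begin{lem}\label{ample}
If a flagged bundle $W$ beginning with $\cO$ is a quotient of $\cO(m)^N$ for some $m>0$ and some $N$, then $X$ is triangular.
\end{lem}
\begin{proof}
The tautological line bundle on $\PP(W)\subseteq X\times\PP^{N-1}$ is ample. The scheme $Y_W$ is the non-vanishing locus of its section given by $\cO\subseteq W$. So $Y_W$ is affine, and Lemma \ref{retr} applies.
\end{proof}

\begin{lem}\label{room}
Let $E\in\cP$ have constant infinite rank, let $M\subseteq E$ be coherent, and let $r\ge1$. For all large $b$ there is a morphism $\iota\colon\cO(-b)^r\to E$ whose composite with $E\to E/M$ is injective on all fibres.
\end{lem}
\begin{proof}
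We choose $\sigma_i\colon\cO(-b_i)^r\to E$ successively for $i=0,\dots,n$. Put $M_i=M+\sum_{j<i}\operatorname{im}\sigma_j$. In the free module $E(X_i)$, choose $r$ basis vectors that do not occur in a finite set of generators of $M_i(X_i)$. After multiplication by a power of $x_i$ they extend to $X$, and this defines $\sigma_i$. (If $X_i$ is empty, take $\sigma_i=0$.) Over $X_i$, the composite of $\sigma_i$ with $E\to E/M_i$ is injective on fibres.

For $b>\max b_i$ put $\iota=\sum_ix_i^{b-b_i}\sigma_i$. Given a point $x$, let $i$ be the largest index with $x\in X_i$. The terms with larger index vanish at $x$, and those with smaller index vanish modulo $M_i$. So $\iota(x)$ is injective into $(E/M_i)(x)$, and hence into $(E/M)(x)$.
\end{proof}

\begin{prop}\label{absorb}
Assume $(*)$, and let $E\in\cP$ have constant infinite rank. Every coherent $M\subseteq E$ lies in a flagged subbundle of $E$.
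\end{prop}
\begin{proof}
By Lemma \ref{ample} and Proposition \ref{cot}, $E$ is the image of an idempotent endomorphism $e$ of an $\cL$-filtered sheaf $F$. By Lemma \ref{finite}, there are flagged subbundles $V\supseteq M$ and $V_1\supseteq(1-e)V$ of $F$. Embed $V_1$ as a subbundle in some $\cO(a)^t$. Then $e$ and $1-e$ define morphisms
$$\varphi\colon V\to E,\qquad\psi\colon V\to\cO(a)^t.$$
The pair $(\varphi,\psi)$ is injective on fibres, because $V\to F$ is. On $M$, the map $\varphi$ is the inclusion and $\psi$ is zero.

Take $N$ as in $(*)$. The number $Nt$ does not depend on $m$. So by Lemma \ref{room} we can choose $m$ for which there are both a quotient $W$ of $\cO(m)^N$ as in $(*)$ and a morphism $\iota\colon\cO(a-m)^{Nt}\to E$ whose composite with $E\to E/\varphi(V)$ is injective on fibres. The bundle $U=W^\vee(a)^t$ is a subbundle of $\cO(a-m)^{Nt}$. It has an epimorphism $\rho\colon U\to\cO(a)^t$ with flagged kernel. Put
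$$V'=\{(v,u)\in V\oplus U:\ \psi(v)=\rho(u)\}.$$
This is an extension of $V$ by $\ker\rho$, so it is flagged. Its formation commutes with passage to fibres, since $\rho$ is locally split.

Define $\theta\colon V'\to E$ by $\theta(v,u)=\varphi(v)+\iota(u)$. Suppose that $\theta(v,u)=0$ in a fibre. Reducing modulo $\varphi(V)$ gives $u=0$. Then $\varphi(v)=0$ and $\psi(v)=\rho(u)=0$, so $v=0$. Thus $\theta$ identifies $V'$ with a subbundle of $E$. It contains $M$, because $(v,0)\in V'$ and $\theta(v,0)=v$ for local sections $v$ of $M$.
\end{proof}

\begin{thm}\label{filt}
Condition $(*)$ implies the filtration property.
\end{thm}
\begin{proof}
Let $E\in\cP$ have constant infinite rank $\kappa$. If $\kappa=\aleph_0$, then $E$ is the union of a sequence of coherent subsheaves $M_j$. The quotient of $E$ by a subbundle is again locally projective of rank $\aleph_0$. So Proposition \ref{absorb} yields subbundles $0=V_0\subseteq V_1\subseteq\cdots$ with $M_j\subseteq V_j$ and $V_j/V_{j-1}$ flagged for $j\ge1$. Hence $E$ is $\cL$-filtered.

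For uncountable $\kappa$ we use the zig-zag argument of \cite[Theorem 4.4]{EEG}. Fix a basis of $E(X_i)$ for each nonempty $X_i$. Call a family $(J_i)$ of subsets of these bases \emph{closed} if the spans of $J_i$ and $J_l$ agree on $X_i\cap X_l$ for all $i,l$. A closed family defines a subsheaf of $E$, and unions of closed families are closed. On an intersection, each vector of one basis involves only finitely many vectors of the other. So every countable family lies in a countable closed one.

We can therefore exhaust the bases by a continuous chain of closed families $(J_i^\alpha)_{\alpha<\kappa}$, starting with the empty family, such that every $J_i^{\alpha+1}\setminus J_i^\alpha$ is countably infinite. There is room at each step because $|J_i^\alpha|\le|\alpha|+\aleph_0<\kappa$. The factors of the resulting filtration are locally projective of constant rank $\aleph_0$, and the first case applies to them.
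\end{proof}

\begin{cor}\label{charp}
Let $k$ have characteristic $p>0$. Then $X$ has the filtration property if and only if, for some $N$, a quotient of $\cO(1)^N$ is a flagged bundle beginning with $\cO$.
\end{cor}
\begin{proof}
The pullbacks of such a bundle by the powers of the absolute Frobenius give $(*)$. Conversely, let $V$ be the kernel of $(x_i)\colon\cO(-1)^{n+1}\to\cO$. If $V\oplus\cO(-1)^{(\mathbb N)}$ is $\cL$-filtered, Lemma \ref{finite} gives a flagged bundle $V\oplus V'$ with $V'$ a subbundle of some $\cO(-1)^t$. The dual of $\cO(-1)^{n+1}\oplus V'$ is the required bundle.
\end{proof}

\subsection{Positive flagged bundles of bounded rank}

A line bundle $L$ is \emph{$1$-ample} if, for every coherent $F$, we have $H^j(F\otimes L^l)=0$ for all $j\ge2$ and $l\gg0$. This is called naive $1$-ampleness in \cite{Tot2}. By taking resolutions, one sees that it suffices to test on the powers, positive and negative, of one ample line bundle. The projection formula shows that pullback by a finite morphism preserves $1$-ampleness.

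\begin{thm}\label{oneample}
Suppose that $\cO\cong L_1\otimes\dots\otimes L_s$ with $s\ge1$ and all $L_i$ $1$-ample. Then $(*)$ holds. In particular $X$ is triangular, and every locally projective sheaf of constant infinite rank is a direct transfinite extension of line bundles.
\end{thm}

We need some preparation. Call a vector bundle $G$ \emph{$t$-positive} if there is an exact sequence $E_d\to\dots\to E_0\to G\to0$ in which each $E_j$ is a finite direct sum of bundles $\cO(u)$ with $u\ge t$. Such a sequence breaks into short exact sequences of vector bundles, so it stays exact under tensor products and pullbacks. For coherent $F$ and $j_0\ge1$ we obtain:
\begin{itemize}
\item[(a)] If $G$ is $t$-positive and $H^j(F(u))=0$ for all $j\ge j_0$ and $u\ge t$, then $H^j(F\otimes G)=0$ for all $j\ge j_0$.
\end{itemize}
The Koszul complex of $x_0,\dots,x_n$ gives in the same way:
\begin{itemize}
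\item[(b)] If $H^j(F(v-j))=0$ for all $j\ge2$, then the same holds with $v+1$ in place of $v$, and the map $(x_i)\colon H^1(F(v-1))^{n+1}\to H^1(F(v))$ is surjective.
\end{itemize}
Recall that $F$ is \emph{$r$-regular} if $H^j(F(r-j))=0$ for all $j\ge1$. In that case $F$ is $(r+1)$-regular, $F(r)$ is globally generated, and $H^0(F(r))\otimes H^0(\cO(u))\to H^0(F(r+u))$ is surjective for $u\ge0$ \cite[Lecture 14]{Mum1}.

\begin{lem}\label{step}
There is an integer $a\ge1$, depending only on $X\subseteq\PP^n_k$, with the following property. If $F$ is a vector bundle with $H^j(F(u))=0$ for all $j\ge2$ and $u\ge-a-d$, then there is an exact sequence
$$0\to F\to G\to\cO(a)^b\to0$$
with $G$ $1$-positive.
\end{lem}
\begin{proof}
Choose $r\ge1$ such that $\cO$ is $r$-regular. If $G$ is a $0$-regular vector bundle, the long exact sequence and the facts just recalled show that the kernel of $H^0(G)\otimes_k\cO\to G$ is $r$-regular. By iteration, $G$ is $(-c)$-positive with $c=rd$.

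Put $a=c+r+1$, and form the universal extension
$$0\to F\to G\to H^1(F(-a))\otimes_k\cO(a)\to0.$$
It is enough to show that $G(-c-1)$ is $0$-regular. For $j\ge2$, both $H^j(F(-c-1-j))$ and $H^j(\cO(r-j))$ vanish, so $H^j(G(-c-1-j))=0$. Since $H^1(\cO(r-1))=0$, the group $H^1(G(-c-2))$ is the cokernel of the multiplication map
$$H^1(F(-a))\otimes H^0(\cO(r-1))\to H^1(F(-c-2)).$$
This map is surjective by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneample}]
\emph{Step 1: one positive bundle.} Take $a$ from Lemma \ref{step}. By $1$-ampleness and (b), there is an $l$ such that the line bundles $M_i=L_i^l(-1)$ satisfy
$$H^j(M_i(u))=0\qquad(j\ge2,\ u\ge-2a-d,\ 1\le i\le s).$$
Their tensor product is $\cO(-s)$. Put $G_0=\cO$. Given a $0$-positive bundle $G_{i-1}$, the bundle $F_i=G_{i-1}\otimes M_i$ satisfies the same vanishing as $M_i$, by (a). We apply Lemma \ref{step} to both $F_i$ and $F_i(-a)$ and get
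\begin{gather}
0\to F_i\to G_i\to\cO(a)^{b_i}\to0,\label{e1}\\
0\to F_i(-a)\to G_i'\to\cO(a)^{b_i'}\to0,\label{e2}
\end{gather}
with $G_i$ and $G_i'$ $1$-positive. This defines $G_1,\dots,G_s$. The bundle $G_s$ is globally generated. Fix an epimorphism $\cO^N\to G_s$.

\emph{Step 2: reduction modulo a prime.} We have chosen finitely many vector bundles, isomorphisms and short exact sequences of vector bundles, including those that witness $1$-positivity. All of them descend to a flat projective model of $X\subseteq\PP^n_k$ over a finitely generated subring of $k$. Let $R\subseteq k$ be the localization of this subring at a maximal ideal. Its residue field is finite, of characteristic $p$ say. Write $X_R$ for the model over $R$ and $\bar X$ for its closed fibre, which has dimension $d$. A bar denotes restriction to $\bar X$.

Let $q=p^e$ be so large that $H^j(\bar X,\cO(u))=0$ for $j\ge1$ and $u\ge q$. Let $\phi$ be the $e$-th power of the absolute Frobenius of $\bar X$. The bundles $\phi^*\bar G_i$ and $\phi^*\bar G_i'$, for $i\ge1$, are $q$-positive. By (a) they have no higher cohomology. Pulling back \eqref{e2} therefore gives
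\begin{equation}\label{unobs}
H^2\bigl(\bar X,\ \phi^*\bar G_{i-1}\otimes\bar M_i^q(-qa)\bigr)=0.
\end{equation}

\emph{Step 3: lifting.} We use cohomology and base change \cite[III.12.11]{Har} in the following form. If $V$ is a vector bundle on $X_R$ and $H^{j+1}(\bar X,\bar V)=0$, then $H^j(X_R,V)\to H^j(\bar X,\bar V)$ is surjective.

Put $\tilde G_0=\cO_{X_R}$, and suppose that $\tilde G_{i-1}$ is a vector bundle on $X_R$ lifting $\phi^*\bar G_{i-1}$. By \eqref{unobs}, the extension class of the Frobenius pullback of \eqref{e1} lifts. We obtain an exact sequence
$$0\to\tilde G_{i-1}\otimes M_i^q\to\tilde G_i\to\cO(qa)^{b_i}\to0$$
on $X_R$, in which $\tilde G_i$ lifts $\phi^*\bar G_i$. By induction $\tilde G_s$ is flagged and begins with $\cO(-sq)$.

The bundle $\phi^*\bar G_s$ is generated by $N$ sections. They lift, since its $H^1$ vanishes. The lifts generate $\tilde G_s$, by Nakayama's lemma and the properness of $X_R$ over the local ring $R$. Now extend scalars to $k$ and twist by $\cO(sq)$. The result is a flagged quotient of $\cO(sq)^N$ beginning with $\cO$. Since $q$ is arbitrarily large and $N$ is fixed, $(*)$ holds. The remaining assertions follow from Lemma \ref{ample} and Theorem \ref{filt}.
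\end{proof}

\subsection{Two obstructions}

Here $X$ is integral, $d\ge1$, and $\deg V=c_1(V)\cdot\cO(1)^{d-1}$. A nonzero morphism of line bundles $L\to L'$ forces $\deg L\le\deg L'$.

\begin{prop}\label{obs1}
Let $\nu\colon X'\to X$ be the normalization. Suppose that every line bundle $L$ on $X$ of negative degree satisfies the following condition: $H^1(X',\nu^*L)=0$ if $k$ has characteristic zero, and $H^1(X',\nu^*L^{p^e})=0$ for $e\gg0$ if $k$ has characteristic $p>0$. Then $X$ is not triangular.
\end{prop}
\begin{proof}
Suppose that it is, and write $A=\bigcup W$ as in the proof of Proposition \ref{cot}. Let $Q$ be the cokernel of $(x_i)\colon\cO\to\cO(1)^{n+1}$. The corresponding class in $\Ext^1(Q,\cO)$ dies in $\Ext^1(Q,A)=0$, hence in some $\Ext^1(Q,W)$. So there is a flagged bundle $W$ beginning with $\cO$ such that $\cO\to W$ factors through $\cO(1)^{n+1}$.

Pull everything back to $X'$. In characteristic $p$ we also allow finitely many Frobenius pullbacks of all the data. For each term $W_j$ of the flag we construct a morphism $W_j\to U_j$, where $U_j$ is flagged, begins with the image of $\cO$, and has as factors pullbacks of line bundles on $X$ of degree at most zero. Take $U_1=\cO$. Given $U_j$, push out $W_{j+1}$ to an extension
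$$0\to U_j\to U\to L\to0.$$
If $\deg L\le0$, put $U_{j+1}=U$. Otherwise the factors of $U_j\otimes L^{-1}$ have negative degree. So the extension splits, after a Frobenius pullback in characteristic $p$. We then put $U_{j+1}=U_j$ and compose with a retraction.

At the end we have a nonzero morphism $\cO\to U_j$ that factors through $\cO(q)^{n+1}$ for some $q\ge1$. But $\Hom(\cO(q),U_j)=0$ for reasons of degree.
\end{proof}

\begin{prop}\label{obs2}
Suppose that there is a $c\ge1$ such that $H^1(L)=0$ for all line bundles $L$ with $\deg L\le-c$. Then $X$ does not have the filtration property.
\end{prop}
\begin{proof}
Choose integers $m_1=\dots=m_{n+1}\le m_{n+2}\le\cdots$ with $m_t>ct^2$ for all $t$. Let $V$ be the kernel of $(x_i^{m_1})\colon\cO(-m_1)^{n+1}\to\cO$. Suppose that $V\oplus\bigoplus_{i>n+1}\cO(-m_i)$ is $\cL$-filtered. By Lemma \ref{finite} it has a flagged subbundle of the form $V\oplus V'$. Then $U=\cO(-m_1)^{n+1}\oplus V'$ is a flagged subbundle of $\bigoplus_{i\ge1}\cO(-m_i)$ whose last factor is $\cO$.

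Let $j\ge0$ be the least integer such that no factor of $U$ has degree in the interval $[-(j+1)c,-jc)$. Call a factor \emph{high} if its degree is at least $-jc$, and \emph{low} otherwise. The number $t$ of high factors is at least $j+1$. If a low factor $L$ is immediately followed by a high factor $L'$, then $\Ext^1(L',L)=0$, so the two can be exchanged in the flag. After finitely many exchanges we find a subbundle $U_+\subseteq U$ whose factors are the high ones. It has rank $t$ and degree at least $-ct^2$.

On the other hand, $\det U_+$ has a nonzero morphism to $\cO(-m_{i_1}-\dots-m_{i_t})$ for some $i_1<\dots<i_t$. So $\deg U_+\le-m_t<-ct^2$, a contradiction.
\end{proof}

\section{Lifting properties in $\Ch(\Qco(X))$}\label{cplx}

In this section $X$ is any triangular scheme. As in \cite{EEG}, $\underline M[j]$ is the complex with $M$ in degree $-j$, and $\overline M[j]$ is the identity of $M$ placed in degrees $-j-1$ and $-j$.

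A complex $P$ of modules is dg-projective if $\Ext^1(P,K)=0$, in the category of complexes, for every exact $K$. Such complexes have projective terms, they include the bounded complexes of projectives, and the exact ones are contractible. We call a complex of sheaves \emph{dg-locally projective} if it is dg-projective on every affine open set. Remark \ref{agree} compares this with the definition in \cite{EEG}.

Let $\mathcal J$ be a set of representatives of the inclusions $\overline{V'}[j]\to\overline V[j]$, where $V'\subseteq V$ are vector bundles and $V/V'$ is flagged. Let $\mathcal I$ consist of $\mathcal J$ and the inclusions $\underline V[j]\to\overline V[j]$ with $V$ flagged. The cokernel of each member of $\mathcal I$ is a finite extension of complexes $\underline L[j]$ with $L\in\cL$. We shall use the standard fact that a monomorphism $i$ has the left lifting property with respect to an epimorphism $f$ whenever $\Ext^1(\operatorname{coker}i,\ker f)=0$.

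\begin{lem}\label{cycles}
Let $K$ be an exact complex with terms in $\Lo$. Its cycles belong to $\Lo$, and $\Ext^1(Q,K)=0$ for every direct transfinite extension $Q$ of complexes $\underline L[j]$ with $L\in\cL$.
\end{lem}
\begin{proof}
By Proposition \ref{cot}(2), the cycles satisfy $\Ext^1(L,Z^j)\cong\Ext^{1+i}(L,Z^{j-i})$ for all $i\ge0$. This vanishes for large $i$. It follows that the complex $\Hom(L,K)$ is exact. An extension of $\underline L[j]$ by $K$ splits in each degree, so it is classified by a cohomology class of $\Hom(L,K)$. Hence it splits. Now apply Eklof's lemma.
\end{proof}

\begin{prop}\label{lift}
Let $f$ be a morphism of complexes with kernel $K$.
\begin{enumerate}
\item $f$ has the right lifting property with respect to $\mathcal J$ if and only if it is an epimorphism and all $K^j$ belong to $\Lo$.
\item $f$ has the right lifting property with respect to $\mathcal I$ if and only if, in addition, $K$ is exact.
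\end{enumerate}
\end{prop}
\begin{proof}
(1) The lifting property says that each $f^j$ has the right lifting property with respect to each inclusion $V'\subseteq V$ as above. The stated conditions suffice, since $\Ext^1(V/V',K^j)=0$. Conversely, the case $V'=0$ shows that $f^j$ is an epimorphism, because flagged bundles generate. Given an extension $0\to K^j\to M\to L\to0$ with $L\in\cL$, choose a morphism $V\to M$ from a flagged bundle such that $V\to L$ is surjective. Let $V'$ be the kernel of $V\to L$. The extension is the pushout of $V$ along $V'\to K^j$. By the lifting property this morphism extends to $V$, so the extension splits.

(2) Lifting with respect to the maps $\underline V[j]\to\overline V[j]$ implies that $\Hom(V,K)$ is exact for all flagged $V$. Hence $K$ is exact. The converse follows from Lemma \ref{cycles}.
\end{proof}

\begin{prop}\label{cof}
A complex is dg-locally projective if and only if it is a direct summand of a direct transfinite extension of complexes $\underline L[j]$ with $L\in\cL$.
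\end{prop}
\begin{proof}
Eklof's lemma on affine open sets gives one implication. Let $P$ be dg-locally projective. The small object argument for $\mathcal I$ and Proposition \ref{lift} give an exact sequence
$$0\to K\to Q\to P\to0,$$
with $Q$ a direct transfinite extension as in the statement and $K$ exact with terms in $\Lo$. On an affine open set the sequence splits, so there $K$ is exact and dg-projective, hence contractible with projective cycles. By Lemma \ref{cycles}, the cycles of $K$ thus belong to $\cP\cap\Lo$. By Proposition \ref{cot}(2), $K$ is contractible on $X$ and the displayed sequence splits in each degree. A degreewise split sequence with contractible kernel splits.
\end{proof}

\section{The monoidal locally projective model structure on $\Ch(\Qco(X))$}\label{model}

\begin{thm}\label{main}
For a quasi-compact semi-separated scheme $X$ the following are equivalent.
\begin{enumerate}
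\item $X$ is triangular.
\item $\Ch(\Qco(X))$ has a model structure in which the weak equivalences are the quasi-isomorphisms, every fibration is an epimorphism, the cofibrant objects are the dg-locally projective complexes, and every cofibrant object is a direct summand of a direct transfinite extension of shifted line bundles.
\end{enumerate}
If these conditions hold, there is such a model structure with the following further properties.
\begin{itemize}
\item[(i)] The cofibrations are the monomorphisms with dg-locally projective cokernel.
\item[(ii)] The fibrations are the epimorphisms whose kernel $K$ satisfies $H^1(X,L\otimes K^j)=0$ for every $j$ and every line bundle $L$.
\item[(iii)] It is finitely generated, with generating cofibrations $\mathcal I$ and generating trivial cofibrations $\mathcal J$.
\item[(iv)] It is monoidal for the tensor product of complexes.
\end{itemize}
\end{thm}
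\begin{proof}
Assume (2). A cofibrant replacement of $\underline M[0]$ exhibits any sheaf $M$ as a quotient of an $\cL$-filtered sheaf. By Lemma \ref{finite}, $X$ has the resolution property. If $E\in\cP$, then $\underline E[0]$ is cofibrant, so $E$ is a summand of an $\cL$-filtered sheaf. Theorem \ref{char} gives (1).

Assume (1). The domains and codomains of the maps in $\mathcal I$ are finitely presented, and $\mathcal J\subseteq\mathcal I$. A relative $\mathcal J$-cell complex is a monomorphism with exact cokernel, hence a quasi-isomorphism. By Proposition \ref{lift}, the maps with the right lifting property for $\mathcal I$ are precisely the quasi-isomorphisms with the right lifting property for $\mathcal J$. The recognition theorem \cite[Theorem 2.1.19]{Hov} gives a model structure satisfying (ii) and (iii).

A cofibration is a retract of a relative $\mathcal I$-cell complex. So it is a monomorphism, and its cokernel is dg-locally projective by Proposition \ref{cof}. Conversely, such a monomorphism lifts against trivial fibrations, by Proposition \ref{cof} and Lemma \ref{cycles}. This proves (i), and (2) follows from Proposition \ref{cof}.

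The tensor product preserves colimits in each variable, so the monoidal category $\Ch(\Qco(X))$ is closed. Its unit $\underline\cO[0]$ is cofibrant. By \cite[Corollary 4.2.5]{Hov} it remains to check the pushout product of two members of $\mathcal I$. Both maps are locally split monomorphisms in each degree. So their pushout product is a monomorphism whose cokernel is the tensor product of their cokernels. This is a bounded complex of vector bundles, and it is contractible if one of the maps is in $\mathcal J$. This proves (iv).
\end{proof}

\begin{rem}\label{agree}
The trivially fibrant objects are the exact complexes with cycles in $\Lo=\cP^\perp$. Hence our cofibrant objects are the dg-locally projective complexes in the sense of \cite{EEG}, and the model structure is the one of \cite[Corollary 1.2]{EGPT}. What Theorem \ref{main} adds to its existence is the description by line bundles, together with the exact range of that description. Every line bundle on a projective curve is $1$-ample, so Theorems \ref{oneample} and \ref{main} apply to all projective curves. For $\PP^1$ they give back \cite[Theorems 6.1 and 6.2]{EEG}.
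\end{rem}

\section{Surfaces, abelian varieties, toric varieties and flag varieties}\label{appl}

We end by making the conditions explicit. In this section $k$ is algebraically closed and varieties are integral. The Picard number $\rho(X)$ is the rank of the group of line bundles modulo numerical equivalence.

\begin{lem}\label{rho1}
A projective variety with $\dim X\ge2$ and $\rho(X)=1$ is not triangular.
\end{lem}
\begin{proof}
A line bundle of negative degree is anti-ample, and so is its pullback to the normalization. On a normal projective variety of dimension at least two, $H^1$ vanishes for every anti-ample line bundle in characteristic zero \cite[Theorem 2]{Mum2}, and for all its high powers in any characteristic \cite[III.7.8]{Har}. Apply Proposition \ref{obs1}.
\end{proof}

In particular, line bundles do not suffice on $\PP^n$ for $n\ge2$.

\begin{thm}\label{surf}
For an integral projective surface $X$ the following are equivalent: $X$ is triangular; $X$ has the filtration property; $\cO$ is a tensor product of $1$-ample line bundles; $\rho(X)\ge2$.
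\end{thm}
\begin{proof}
By Theorem \ref{oneample} and Lemma \ref{rho1}, we need only show that the last condition implies the third. Let $H=\cO(1)$, and choose a numerically nontrivial $L$ with $L\cdot H=0$. The Hodge index theorem, applied on a resolution of $X$, gives $L\cdot L<0$. For small rational $\varepsilon>0$ the class $H'=H-\varepsilon L$ is ample, and $L\cdot H'>0$.

The group $H^2(L^l(u))$ is dual to $\Hom(L^l(u),\omega_X)$. The dualizing sheaf $\omega_X$ is torsion-free, so it embeds in some $\cO(b)^t$. For fixed $u$ and large $l$ there is no nonzero morphism $L^l(u)\to\cO(b)$, since $((b-u)H-lL)\cdot H'<0$. Thus $L$ is $1$-ample. The same argument applies to $L^{-1}$, and $\cO=L\otimes L^{-1}$.
\end{proof}

\begin{rem}
The filtration property cannot be extended to finite rank. On $\PP^1\times\PP^1$, a flagged bundle of rank two with $c_1=0$ has even $c_2$. Serre's construction applied to one point gives a bundle of rank two with $c_1=0$ and $c_2=1$.
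\end{rem}

We say that a simple abelian variety $A$ has \emph{real multiplication} if $\End(A)\otimes\Q$ contains a totally real field of degree $\dim A$ that is fixed pointwise by the Rosati involution of some polarization. All elliptic curves have this property.

\begin{thm}
For an abelian variety $X$ the following are equivalent: $X$ is triangular; $X$ has the filtration property; $\cO$ is a tensor product of $1$-ample line bundles; every simple isogeny factor of $X$ has real multiplication.
\end{thm}
\begin{proof}
We recall some facts from \cite[\S\S16, 19, 20]{Mum3}. Let $A$ be simple of dimension $g$, with an ample line bundle $H$. The map $L\mapsto\alpha=\phi_H^{-1}\phi_L$ identifies $\mathrm{NS}(A)\otimes\Q$ with the Rosati-symmetric part of the division algebra $\End(A)\otimes\Q$. The polynomial $\chi(H^t\otimes L)$ in $t$ has $g$ real roots, and its square is proportional to $\deg(t+\alpha)$. If $\alpha\ne0$, the cohomology of $L$ is concentrated in one degree $i(L)$, the number of positive roots of this polynomial. It follows that $\Q(\alpha)$ is a totally real field of degree dividing $g$, and that
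$$i(L)=\frac{g}{[\Q(\alpha):\Q]}\cdot\#\{\text{negative conjugates of }\alpha\}.$$

Suppose that a simple abelian subvariety $A\subseteq X$ has no real multiplication. Then $i(L)\ne1$ whenever $\alpha\neq0$, so $H^1(A,L)=0$ for every $L$ of negative degree. By Proposition \ref{obs1}, $A$ is not triangular. Since $A\to X$ is affine, neither is $X$.

Now suppose that all simple factors have real multiplication. We show that $\cO$ is a product of $1$-ample line bundles, which finishes the proof by Theorem \ref{oneample}. An isogeny is finite, so we may assume that $X$ is the product of its simple factors. We may also assume that $d=\dim X\ge2$. Let $K$ be the product of the given totally real fields, so that $K$ is dense in $K\otimes\mathbb R=\mathbb R^d$. Let $H$ be the product of the given polarizations.

Approximating the vectors $(1,\dots,1,1-d,1,\dots,1)$, we find $\alpha_1,\dots,\alpha_d\in K$ with sum zero such that $\alpha_j$ is negative in the $j$-th coordinate and positive in the others. After clearing denominators they come from line bundles $L_j$, which we can choose with $\bigotimes_jL_j\cong\cO$. For fixed $u$ and large $l$, the element $l\alpha_j+u$ has the same signs as $\alpha_j$. By the formula above and the K\"unneth formula, $L_j^l\otimes H^u$ then has cohomology only in degree one. So $L_j$ is $1$-ample.
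\end{proof}

A \emph{primitive collection} of a fan is a minimal set of rays not contained in a cone.

\begin{thm}
A smooth complete toric variety $X$ is triangular if and only if every primitive collection of its fan has two elements.
\end{thm}
\begin{proof}
Let $\Sigma_1$ be the set of rays, with invariant divisors $D_a$. By Cox's construction \cite[\S5.1]{CLS}, there is a torsor $\hat X\to X$ under a torus, where $\hat X$ is the complement in $\bA^{\Sigma_1}$ of the subspaces $\{z_a=0\text{ for all }a\in P\}$, with $P$ primitive. The divisor $D_a$ pulls back to $z_a=0$.

Suppose that all primitive collections are pairs $\{a,b\}$. For each of them $D_a\cap D_b=\emptyset$, so $W^{ab}=\cO(D_a)\oplus\cO(D_b)$ has a flag beginning with $\cO$. Let $Y$ be the fibre product over $X$ of the $Y_{W^{ab}}$. Then $Y\times_X\hat X$ is defined by the equations $u_{ab}z_a+v_{ab}z_b=1$. These equations already force $z\in\hat X$, so $Y\times_X\hat X$ is closed in an affine space. It is a torus torsor over $Y$, so the cohomology of any sheaf on $Y$ is a summand of the cohomology of its pullback. Hence $Y$ is affine by Serre's criterion, and Lemma \ref{retr} applies.

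Suppose that a primitive collection $P$ has at least three elements. The equations $z_a=1$ for $a\notin P$ define a closed subscheme $Z\cong\bA^P\setminus\{0\}$ of $\hat X$, which is affine over $X$. Since $\operatorname{Pic}Z=0$ and $H^1(Z,\cO_Z)=0$, every $B_r$-torsor over $Z$ is trivial. As $Z$ is not affine, it is not triangular. Hence neither is $X$.
\end{proof}

There is no birational obstruction to either property.

\begin{prop}
Every projective variety $X$ admits a birational morphism $X'\to X$ from a projective variety with the filtration property.
\end{prop}
\begin{proof}
We may assume that $\dim X\ge1$ and that no coordinate vanishes identically on $X$. Let $X'\subseteq X\times(\PP^1)^s$ be the closure of the graph of the rational maps $[x_i:x_j]$, $i<j$. If two points of $X'$ have the same image in $(\PP^1)^s$, all $2\times2$ minors of their coordinate vectors in $\PP^n$ vanish. So the points coincide, and $X'\to(\PP^1)^s$ is finite. The $s$ line bundles $\cO(1,\dots,1,1-s,1,\dots,1)$ are $1$-ample by the K\"unneth formula, and their product is trivial. Apply Theorem \ref{oneample} to their pullbacks.
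\end{proof}

The results on surfaces and abelian varieties suggest that every triangular projective variety might have the filtration property. This is false.

\begin{thm}
Let $G$ be a simply connected semisimple group with Borel subgroup $B$. Then $G/B$ is triangular, and it has the filtration property if $k$ has positive characteristic. In characteristic zero, $\mathrm{SL}_3/B$ does not have the filtration property.
\end{thm}
\begin{proof}
Let $\cO(1)$ be very ample. The homogeneous subbundle $\cO(-1)\subseteq H^0(\cO(1))^\vee\otimes\cO$ corresponds to a $B$-stable line. By the Lie--Kolchin theorem this line extends to a $B$-stable full flag. So $H^0(\cO(1))^\vee\otimes\cO(1)$ is flagged and begins with $\cO$. Lemma \ref{ample} and Corollary \ref{charp} give the first two assertions.

The variety $\mathrm{SL}_3/B$ is a divisor of type $(1,1)$ in $\PP^2\times\PP^2$. Its line bundles are the $\cO(a,b)$, of degree $3(a+b)$ with respect to $\cO(1,1)$. In characteristic zero, Bott's theorem \cite{Bot} shows that $H^1(\cO(a,b))\ne0$ only if the numbers $a+1$, $b+1$, $a+b+2$ are nonzero and exactly one of them is negative. This forces $a+b\ge-1$. Proposition \ref{obs2} applies with $c=6$.
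\end{proof}

\begin{rem}
Corollary \ref{charp} characterizes the filtration property in positive characteristic. In characteristic zero, we do not know whether the hypothesis of Theorem \ref{oneample} is necessary for it on every projective variety.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ara} D. Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, Duke Math. J. 121 (2004), 231--267.
\bibitem{Bak} R. H. Bak, \emph{Dualizable and semi-flat objects in abstract module categories}, arXiv:1607.02609.
\bibitem{Bas} H. Bass, \emph{Big projective modules are free}, Illinois J. Math. 7 (1963), 24--31.
\bibitem{Bot} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.
\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.
\bibitem{ET} P. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001), 41--51.
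\bibitem{EEG} E. Enochs, S. Estrada and J. R. Garc\'{\i}a-Rozas, \emph{Locally projective monoidal model structure for complexes of quasi-coherent sheaves on $\PP^1(k)$}, J. London Math. Soc. 77 (2008), 253--269. Numbering refers to the arXiv version of February 2007.
\bibitem{EGPT} S. Estrada, P. A. Guil Asensio, M. Prest and J. Trlifaj, \emph{Model category structures arising from Drinfeld vector bundles}, Adv. Math. 231 (2012), 1417--1438. Numbering refers to arXiv:0906.5213.
\bibitem{Gil} J. Gillespie, \emph{Kaplansky classes and derived categories}, Math. Z. 257 (2007), 811--843.
\bibitem{Gro} P. Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. 4 (2017), 501--522.
\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.
\bibitem{Hov} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.
\bibitem{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973, 293--316.
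\bibitem{Mum1} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Stud. 59, Princeton Univ. Press, 1966.
\bibitem{Mum2} D. Mumford, \emph{Pathologies III}, Amer. J. Math. 89 (1967), 94--104.
\bibitem{Mum3} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.
\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.
\bibitem{Sal} L. Salce, \emph{Cotorsion theories for abelian groups}, Sympos. Math. 23 (1979), 11--32.
\bibitem{Sto} J. \v S\v tov\'{\i}\v cek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. 25 (2013), 193--219.
\bibitem{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.
\bibitem{Tot1} B. Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. 577 (2004), 1--22.
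\bibitem{Tot2} B. Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. 15 (2013), 731--754.
\end{thebibliography}

\end{document}
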